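# Transport through collective quantum critical systems: An exact approach at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat currents through quantum critical systems are usually computed by replacing the system with free bosons and treating the reservoirs perturbatively. For a class of collective $N$-body systems we prove that the first step is exact at long times and that the second is unnecessary. At any coupling strength and from any initial system state, the heat currents tend to a Landauer form when $N\to\infty$ and $t/N\to\infty$. The counting statistics of reservoir wave packets tends to that of a linear scatterer. Both results hold uniformly across the transition. In the Lipkin-Meshkov-Glick model the current remains finite at the critical point. At low temperature it has a cusp there, which is a minimum for cubic spectral densities and a maximum for ohmic ones.

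## I. Introduction

Collective many-body systems provide some of the best controlled examples of quantum phase transitions (QPTs), with realizations in optical cavities and atomic condensates [1]. Such systems exchange energy with their surroundings, and a stationary heat current can serve as a probe of the transition [2].

Two difficulties arise in calculating this current. First, the excitation gap closes, so that no fixed reservoir coupling is small compared with it. Second, a stationary current is measured at finite $N$ after a long time, whereas bosonization takes $N\to\infty$ first. Exchanging these limits is delicate. The variance of the bosonized soft mode diverges at the QPT, and over long times a finite system can leave the state about which it was expanded.

Wächtler and Schaller [3], building on Ref. [4], addressed the first difficulty with reaction coordinates and polaron transformations. They obtained a thermodynamically consistent Lindblad equation and found that transport through the soft mode is blocked at the QPT. Their derivation assumes bosonization, weak residual coupling, and the Born-Markov and secular approximations. Later work removed the weak-coupling assumption through Langevin equations, but again after bosonization [5]. A quadratic effective model also underlies the enhanced conductance predicted near the transition of the Rabi model [6]. For harmonic systems, the current and its statistics are known exactly [7,8].

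The second difficulty has, to our knowledge, remained open. Proofs of mean-field and Gaussian behavior in open collective systems take $N\to\infty$ at fixed time [9,10]. The rigorous steady-state constructions for finite-level systems with Bose reservoirs that we know of require a coupling that is small on a scale set by the system [11].

In this work we resolve both difficulties for collective systems, starting from the microscopic Hamiltonian. We prove that the dynamics selects the minima of the mean-field energy, and that transport is then exactly that of the bosonized theory, with the reservoirs included to all orders. The Landauer formula itself is not new. What is new is that it holds for the interacting system, at arbitrarily late times and at the QPT.

## II. Nonperturbative treatment of open collective systems

### A. Collective system between several heat baths

We set $\hbar=k_B=1$ and consider $N$ identical $d$-level units in their permutation-symmetric subspace. For a $d\times d$ matrix $a$, let $M_a=N^{-1}\sum_n a^{(n)}$, so that $[M_a,M_b]=M_{[a,b]}/N$. The Hamiltonian and the coupling operators are
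$$H_S=N\mathcal E(M),\qquad X_\nu=\sqrt N\,M_{x_\nu}.\tag{1}$$
Here $\mathcal E$ is a real polynomial in any Hermitian ordering. The matrices $x_\nu$ are Hermitian and need not commute.

Finitely many reservoirs are attached in the positive form used in Ref. [3],
$$H_{\rm tot}=H_S+\sum_{\nu,k}\omega_{k\nu}\Big(c^\dagger_{k\nu}+\frac{v_{k\nu}}{\omega_{k\nu}}X_\nu\Big)\Big(c_{k\nu}+\frac{v_{k\nu}}{\omega_{k\nu}}X_\nu\Big).\tag{2}$$
Initially they are uncorrelated with the system and thermal, with temperatures $T_\nu=1/\beta_\nu>0$ and Bose functions $n_\nu$. The initial system state is arbitrary.

The spectral densities $J_\nu(\omega)=2\pi\sum_kv_{k\nu}^2\delta(\omega-\omega_{k\nu})$ are continued as odd functions. We assume:

**(J)** Each $J_\nu$ is rational, has no real poles, is positive for $\omega>0$, and is $O(\omega^{-3})$ at infinity.

Thus $J_\nu\simeq\alpha_\nu\omega^{2q_\nu-1}$ at low frequency, with an integer $q_\nu\ge1$. This includes ohmic Lorentzian peaks and the cubic spectral densities of Ref. [3]. Their magnitude is not restricted. The memory kernels and self-energies are
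$$K_\nu(\tau)=\frac1\pi\int_0^\infty\! J_\nu(\omega)\sin\omega\tau\,d\omega,\qquad \Sigma_\nu(z)=\int_0^\infty\! K_\nu(\tau)(e^{iz\tau}-1)\,d\tau .\tag{3}$$
By (J), $K_\nu$ decays exponentially and $\Sigma_\nu$ is rational, with ${\rm Im}\,\Sigma_\nu(\omega)=J_\nu(\omega)/2$. We write $\Lambda_\nu=\int_0^\infty K_\nu\,d\tau$, and $J$ and $\Sigma$ for the diagonal matrices with entries $J_\nu$ and $\Sigma_\nu$.

### B. Equilibria and their dressed response

The mean-field phase space consists of the pure states $m$ of one unit, with coordinates $m_a={\rm Tr}(ma)$. The energy $\mathcal E(m)$ generates the flow
$$\dot m_a=F_a(m)=\sum_b\frac{\partial\mathcal E}{\partial m_b}\,m_{i[b,a]},\tag{4}$$
where $b$ runs over a basis of Hermitian matrices.

In local coordinates $w$ about an equilibrium, the linearized flow is $\dot w=\mathsf{PH}w$. Here $\mathsf H$ is the Hessian of $\mathcal E$, and $\mathsf P$ is the antisymmetric, invertible Poisson matrix. Let the columns of $\mathsf x$ be the gradients of the functions $m_{x_\nu}$. The bosonized theory about this equilibrium has the response matrix
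$$\chi(z)=\mathsf x^T\mathsf L(z)^{-1}\mathsf x,\qquad \mathsf L(z)=\mathsf H+iz\mathsf P^{-1}-\mathsf x\Sigma(z)\mathsf x^T .\tag{5}$$
It is rational. We define $R(\tau)$ by $\chi(z)=\int_0^\infty R(\tau)e^{iz\tau}d\tau$ for large ${\rm Im}\,z$, and set $R=0$ for $\tau<0$.

At real frequencies $\mathsf L^\dagger-\mathsf L=i\mathsf xJ\mathsf x^T$, which gives
$$\chi-\chi^\dagger=i\chi J\chi^\dagger=i\chi^\dagger J\chi.\tag{6}$$
Hence $\mathcal S=1+i\sqrt J\chi\sqrt J$ is unitary for $\omega>0$, and
$$\mathcal T_{\nu\mu}=J_\nu J_\mu|\chi_{\nu\mu}|^2\le4.\tag{7}$$
In particular, the only possible real pole of $\chi_{\nu\mu}$ is at zero, and its order is at most $q_\nu+q_\mu-1$.

Call an eigenvector $w$ of $\mathsf{PH}$ *dark* if $\mathsf x^Tw=0$. We make two assumptions, which concern only the classical flow (4).

**(A)** There are finitely many equilibria. Every trajectory along which all $m_{x_\nu}$ are constant is an equilibrium.

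**(B)** All local minima of $\mathcal E$ have the same response matrix. Every other equilibrium has an invertible Hessian and no dark mode.

Assumption (A) says that the reservoirs see every motion. The minima in (B) may have singular Hessians, as they do at a QPT. They share their response if, for example, they are exchanged by a symmetry under which all $X_\nu$ are odd. In the theorem, $\chi$, $\mathcal S$ and $\mathcal T$ refer to the minima.

### C. Heat currents, counting statistics and the second law

Let $Q_\nu(t)$ be the mean energy drawn from reservoir $\nu$ up to time $t$.

To resolve fluctuations, choose finitely many orthonormal wave packets $e_l\in C_c^\infty(0,\infty)$ in reservoirs $\nu_l$. The modes
$$c_l(s)=\int d\omega\,e_l(\omega)e^{-i\omega s}c_{\nu_l}(\omega)\tag{8}$$
reach the system around time $s$. Count their quanta at time $0$, and count the quanta in the same, freely propagated packets at time $t$. Let $p_s(\mathbf n,\mathbf n')$ be the joint distribution of these two measurements. Let $p^\infty$ be the distribution obtained if the outgoing field is $\mathcal S(\omega)c(\omega)$.

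**Theorem.** *Assume (J), (A) and (B). Let $N\to\infty$ and $t/N\to\infty$, with any sequence of initial system states. The coefficients of $\mathcal E$ may depend on $N$ if they converge, in which case the assumptions refer to the limit. Then:*

*(i) For every polynomial $g$ that vanishes at the local minima of $\mathcal E$, we have $t^{-1}\int_0^t\langle g(M(s))\rangle ds\to0$.*

*(ii) The heat currents converge,*
$$\frac{Q_\nu(t)}t\to I_\nu=\sum_\mu\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\mathcal T_{\nu\mu}(\omega)\,[n_\nu(\omega)-n_\mu(\omega)].\tag{9}$$

*(iii) The counting statistics converges in total variation,*
$$\frac1t\int_0^tds\sum_{\mathbf n,\mathbf n'}|p_s(\mathbf n,\mathbf n')-p^\infty(\mathbf n,\mathbf n')|\to0.\tag{10}$$

In particular $\lim_{N\to\infty}\limsup_{t\to\infty}|Q_\nu/t-I_\nu|=0$, which is the order of limits of a steady-state measurement. Since the coefficients may vary with $N$, the convergence is uniform on compact parameter sets on which the assumptions hold. This includes the finite-size critical window. The condition $t\gg N$ lets the initial energy, which can be of order $N$, drop out of the average.

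The proof uses no estimate of relaxation times. It has four steps.

1. The heat current is exactly a noise power minus a dissipated power (App. A).
2. The noise power is controlled by commutators at short times. Energy conservation then bounds the dissipation uniformly in $N$ (App. B).
3. This bound confines the system to equilibria. At a non-minimal equilibrium a commutator grows exponentially, which the same bound forbids (App. C).
4. The fluctuations that are linear in the noise already dissipate all the injected power, so there can be no others (App. D).

The currents (9) obey the laws of thermodynamics by the usual scattering argument [12]. The matrix $|\mathcal S_{\nu\mu}|^2$ is doubly stochastic, and $I_\nu=\int_0^\infty\omega(n_\nu-n'_\nu)\,d\omega/2\pi$ with $n'_\nu=\sum_\mu|\mathcal S_{\nu\mu}|^2n_\mu$. Hence $\sum_\nu I_\nu=0$. Concavity of the entropy $\sigma(n)$ of a bosonic mode gives
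$$\sum_\nu\beta_\nu\omega\,(n'_\nu-n_\nu)\ge\sum_\nu[\sigma(n'_\nu)-\sigma(n_\nu)]\ge0,$$
and therefore $-\sum_\nu\beta_\nu I_\nu\ge0$.

For a hot and a cold reservoir, the linear scatterer in (iii) has the known long-time cumulant generating function [8]
$$\mathcal C(\lambda)=-\int_0^\infty\!\frac{d\omega}{2\pi}\ln\Big\{1-\mathcal T_{\rm hc}\big[n_{\rm h}(1+n_{\rm c})(e^{i\lambda\omega}-1)+n_{\rm c}(1+n_{\rm h})(e^{-i\lambda\omega}-1)\big]\Big\}.\tag{11}$$
It has the Gallavotti-Cohen symmetry. For the interacting system, Eq. (11) refers to taking the limit (10) before enlarging the set of wave packets.

## III. Application to the Lipkin-Meshkov-Glick model

We now take the setup of Ref. [3],
$$H_S=-hJ_z-\frac\kappa NJ_x^2,\qquad X_{\rm h}=X_{\rm c}=J_x/\sqrt N,\tag{12}$$
with collective spin operators $J_{x,y,z}$, $h>0$, $\kappa\ge0$ and $T_{\rm h}>T_{\rm c}$.

For the unit vector $\boldsymbol\ell=2\mathbf J/N$, the energy is $\mathcal E=-h\ell_z/2-\kappa\ell_x^2/4$, and Eq. (4) reads
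$$\dot\ell_x=h\ell_y,\qquad\dot\ell_y=(\kappa\ell_z-h)\ell_x,\qquad\dot\ell_z=-\kappa\ell_x\ell_y .$$
Constant $\ell_x$ forces $\ell_y=0$ and constant $\ell_z$. The equilibria are the two poles and, for $\kappa>h$, two mirror points with $\ell_z=h/\kappa$. Thus (A) holds.

The minima are the north pole for $\kappa\le h$ and the mirror points for $\kappa>h$. The south pole is a nondegenerate maximum, and for $\kappa>h$ the north pole is a nondegenerate saddle. There are no dark modes, because $\delta\ell_x\equiv0$ implies $\delta\ell_y\equiv0$. Thus (B) holds for all $\kappa$, including $\kappa_{\rm cr}=h$.

Linearizing about a minimum shows that all entries of the response matrix equal
$$\chi(z)=\frac1{k-m_0z^2-\Sigma_{\rm h}(z)-\Sigma_{\rm c}(z)},\qquad
(k,m_0)=\begin{cases}\big(2(h-\kappa),\ 2/h\big),&\kappa\le h,\\[2pt] \big(2\kappa(\kappa^2-h^2)/h^2,\ 2\kappa/h^2\big),&\kappa\ge h.\end{cases}\tag{13}$$
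With $\Delta n=n_{\rm h}-n_{\rm c}$, the exact limiting current is
$$I(\kappa)=\int_0^\infty\frac{d\omega}{2\pi}\,\omega J_{\rm h}J_{\rm c}|\chi|^2\Delta n .\tag{14}$$
It is strictly positive for every $\kappa$.

To find its singularity, put $G=2\omega J_{\rm h}J_{\rm c}\Delta n/(J_{\rm h}+J_{\rm c})$. This function is odd, analytic near the real axis, and decays exponentially. We take $q_{\rm h}=q_{\rm c}\in\{1,2\}$. Then $G\chi$ is regular at zero even for $k=0$. Using ${\rm Im}\,\chi=(J_{\rm h}+J_{\rm c})|\chi|^2/2$ and shifting the contour by a small $\epsilon>0$ gives
$$I=\frac1{4\pi}{\rm Im}\int_{\mathbb R+i\epsilon}G\chi\,dz,\qquad \partial_kI=-\frac1{4\pi}{\rm Im}\int_{\mathbb R+i\epsilon}G\chi^2dz.\tag{15}$$
The first expression is analytic in $(k,m_0)$ near $(0,2/h)$. Hence $I$ is continuous at the QPT, with finite one-sided slopes
$$I'(h^-)=-2\,\partial_kI,\qquad I'(h^+)=4\,\partial_kI+2h^{-2}\partial_{m_0}I.\tag{16}$$

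Now let both temperatures be of order $T\to0$ at fixed ratio, and write $\Delta T=T_{\rm h}-T_{\rm c}$ and $\alpha=\alpha_{\rm h}+\alpha_{\rm c}$. We choose $\epsilon=\pi T_{\rm c}$, rescale $z$ by $T$, and apply dominated convergence. At $k=0$ the response is $\chi\simeq2i/(\alpha z)$ for ohmic reservoirs. For cubic reservoirs it is $\chi\simeq-1/(m_*z^2)$, where
$$m_*=\frac2h+\frac1\pi\int_0^\infty\frac{J_{\rm h}+J_{\rm c}}{\omega^3}\,d\omega .$$
In both cases $\partial_{m_0}I=O(T^3)$. The derivative $\partial_kI$ reduces to a multiple of ${\rm Im}\int_{\mathbb R+i\epsilon}\Delta n\,dz=-\pi\Delta T$. To leading order we obtain:

| | ohmic, $J_\nu\simeq\alpha_\nu\omega$ | cubic, $J_\nu\simeq\alpha_\nu\omega^3$ |
|---|---|---|
| $I(h)$ | $\dfrac{\pi\alpha_{\rm h}\alpha_{\rm c}}{3\alpha^2}(T_{\rm h}^2-T_{\rm c}^2)$ | $\dfrac{\pi^3\alpha_{\rm h}\alpha_{\rm c}}{30m_*^2}(T_{\rm h}^4-T_{\rm c}^4)$ |
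| $I'(h^-)$ | $+4\alpha_{\rm h}\alpha_{\rm c}\Delta T/\alpha^3$ | $-\alpha_{\rm h}\alpha_{\rm c}\Delta T/(\alpha m_*^2)$ |
| $I'(h^+)$ | $-8\alpha_{\rm h}\alpha_{\rm c}\Delta T/\alpha^3$ | $+2\alpha_{\rm h}\alpha_{\rm c}\Delta T/(\alpha m_*^2)$ |

For cubic reservoirs, this confirms the dip found in Ref. [3] and gives its exact floor. For ohmic reservoirs the signature is reversed, and the QPT is a local maximum. With symmetric coupling, the critical system then carries a full quantum of thermal conductance, $\pi T/6$ [13], whatever the coupling strength. The closing of the gap therefore does not by itself suppress transport.

The result also covers a Dicke model with two damped cavities, each initially in equilibrium with its reservoir. A cavity of frequency $\omega_\nu$ with coupling $g_\nu(b_\nu+b_\nu^\dagger)X$, together with its reservoir, is again a reservoir of type (J). The absence of a counterterm turns the atomic Hamiltonian into Eq. (12) with $\kappa=\sum_\nu g_\nu^2/\omega_\nu$.

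## IV. Summary and conclusions

We have derived the stationary heat currents and wave-packet counting statistics of collective critical systems from their microscopic Hamiltonian. The derivation assumes neither bosonization nor weak coupling, and makes no Markov or secular approximation. It applies in both phases and at the transition.

The theorem gives no convergence rate and no equation for transients. It does not establish a large-deviation principle for the total heat with $t\to\infty$ taken first, where rare macroscopic excursions could matter. Inequivalent minima, noninteger spectral exponents and short-range systems are outside its assumptions.

## Appendix A: Exact relations at finite $N$

We represent the initial state by a vector $\Omega=\psi_S\otimes\Omega_B$, where $\psi_S$ purifies the system state and $\Omega_B$ is the thermofield vacuum [14]. The $X_\nu$ are bounded and the noise has finite variance. The Dyson series therefore converges on the dense set of finite-particle vectors, on which operator identities are understood.

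Constants $C$ do not depend on $N$, $t$ or the initial state. We write $\hat f(\omega)=\int f(\tau)e^{i\omega\tau}d\tau$ and $\rho_\nu=\omega J_\nu$.

**Equations of motion.** Each reservoir mode obeys
$$e^{i\omega s}c(s)=c-iv\int_0^se^{i\omega s'}X_\nu(s')\,ds'.\tag{A1}$$
For $B_\nu=\sum_kv_{k\nu}(c_{k\nu}+c^\dagger_{k\nu})$ this gives
$$B_\nu(s)=\xi_\nu(s)-\int_0^sK_\nu(s-s')X_\nu(s')\,ds'.\tag{A2}$$
The free field $\xi_\nu$ has the symmetrized correlation function $\mathcal N_\nu$, with $\hat{\mathcal N}_\nu=\frac12J_\nu\coth(\beta_\nu\omega/2)$. In particular $\|B_\nu(s)\Omega\|\le C\sqrt N$ for all $s\ge0$.

The system obeys
$$\dot M_a=P_a(M)+\sum_\nu N^{-1/2}B_\nu M_{i[x_\nu,a]},\tag{A3}$$
where $B_\nu$ commutes with $M$ at equal times. The polynomial $P_a$ has bounded coefficients, and its classical limit is $F_a+\sum_\nu\Lambda_\nu m_{x_\nu}m_{i[x_\nu,a]}$.

**Heat.** Let $\tilde X_\nu(\omega)=\int_0^te^{i\omega s}X_\nu(s)ds$, so that $e^{i\omega t}c(t)=c+\delta$ with $\delta=-iv\tilde X_\nu$. A thermal mode satisfies $\langle c^\dagger O\rangle=n\langle[O,c^\dagger]\rangle$. The canonical commutator at time $t$ gives $[\delta,c^\dagger]+[c,\delta^\dagger]=-[\delta,\delta^\dagger]$. The occupation of the mode therefore changes by $\langle\delta^\dagger\delta\rangle-n\langle[\delta,\delta^\dagger]\rangle$.

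Summing over modes,
$$\frac{Q_\nu}t=W_\nu-D_\nu,\qquad D_\nu=\int_0^\infty\!\frac{d\omega}{2\pi}\rho_\nu S_\nu,\qquad W_\nu=\int_0^\infty\!\frac{d\omega}{2\pi}\rho_\nu\coth\frac{\beta_\nu\omega}2\,A_\nu,\tag{A4}$$
where $S_\nu=\langle\{\tilde X_\nu,\tilde X_\nu^\dagger\}\rangle/2t$ and $A_\nu=\langle[\tilde X_\nu,\tilde X_\nu^\dagger]\rangle/2t$. This is a finite-time form of the quantum Harada-Sasa relation [15]. Note that $|A_\nu|\le S_\nu$ and
$$A_\nu(\omega)=\int_0^t r_\nu(\tau)\sin\omega\tau\,d\tau,\qquad r_\nu(\tau)=\frac1t\int_0^{t-\tau}\!\langle i[X_\nu(s+\tau),X_\nu(s)]\rangle\,ds .\tag{A5}$$

The system and interaction energies are $O(N)$ at all times. Energy conservation thus gives
$$\sum_\nu(W_\nu-D_\nu)=O(N/t).\tag{A6}$$

**Noise correlations.** Since $X_\nu(s)$ commutes with $c^\dagger(s)$, Eq. (A1) expresses $[X_\nu(s),c^\dagger]$ through commutators of the $X$'s. Inserting this into $\langle\{c^\dagger,O\}\rangle=(2n+1)\langle[O,c^\dagger]\rangle$ gives, for every real $s'$,
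$$\tfrac12\langle\{\xi_\mu(s'),X_\nu(s)\}\rangle=-\int_0^s\mathcal N_\mu(s'-s'')\,\langle i[X_\nu(s),X_\mu(s'')]\rangle\,ds''.\tag{A7}$$

**Commutator bound.** The next estimate is of Lieb-Robinson type [16]. Fix $b$ and $s$, and let $\Gamma_a(\tau)=iN[M_a(s+\tau),M_b(s)]$ for $\tau\ge0$. Restart Eq. (A2) at time $s$. Its free part then commutes with $M_b(s)$, and Eq. (A3) gives
$$\dot\Gamma_a=iN[P_a,M_b(s)]+\sum_\nu N^{-1/2}B_\nu\Gamma_{i[x_\nu,a]}-\sum_\nu\int_0^\tau\! K_\nu(\tau-\tau')\Gamma_{x_\nu}(\tau')\,d\tau'\;M_{i[x_\nu,a]} .\tag{A8}$$
Operators without a time argument are taken at $s+\tau$.

Let $a$ run over an orthonormal basis of Hermitian matrices. In this basis $a\mapsto i[x_\nu,a]$ is real and antisymmetric, while $B_\nu$ is self-adjoint. The unbounded second term therefore drops out of $\frac d{d\tau}\sum_a\|\Gamma_a\psi\|^2$.

By the Leibniz rule, the first term is a sum of $\Gamma$'s multiplied on both sides by bounded operators. It is bounded by $C\max_a\|\Gamma_a(\tau)\|$. The third term is bounded by $C\max_{a,\,\tau'\le\tau}\|\Gamma_a(\tau')\|$. Since $\Gamma_a(0)=M_{i[a,b]}$, Grönwall's inequality yields the operator-norm bound
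$$N\|[M_a(s+\tau),M_b(s)]\|\le Ce^{C|\tau|}.\tag{A9}$$
It is uniform in $s$ and $N$.

## Appendix B: Bound on the dissipation

**An approximation lemma.** Let $\Phi$ be even, positive and $C^1$, with $|\Phi'|\le C\Phi/(1+|\omega|)$. Then there are even functions $\Phi_L$, with compactly supported inverse Fourier transforms, such that
$$|\Phi_L-\Phi|\le\delta_L\min(1,|\omega|)\,\Phi,\qquad\delta_L\to0\quad(L\to\infty).\tag{B1}$$

To prove this, take a real even Schwartz function $\theta$ with unit integral and compactly supported transform. Put $\theta_L(y)=L\theta(Ly)$. The hypothesis implies $\Phi(\omega+y)\le\Phi(\omega)(1+|y|)^C$, and hence $|\Phi*\theta_L-\Phi|\le C\Phi/L$. Moreover $(\Phi*\theta_L)'\to\Phi'$ uniformly on $[-1,1]$. Multiplying $\Phi*\theta_L$ by a constant, so that it agrees with $\Phi$ at zero, gives (B1).

**The bound.** Let $U=\rho_\nu\coth(\beta_\nu\omega/2)$. By (J), the lemma applies to $\Phi=U/\omega^{2q_\nu-1}$. The odd function $U_L=\omega^{2q_\nu-1}\Phi_L$ is integrable and satisfies $|U_L-U|\le C\delta_L\rho_\nu$. Its sine transform $V_L(\tau)=\int_0^\infty U_L\sin\omega\tau\,d\omega/2\pi$ is bounded and compactly supported.

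Using $|A_\nu|\le S_\nu$ and Eq. (A5), we find for large $t$
$$\Big|W_\nu-\int_0^\infty V_L(\tau)r_\nu(\tau)\,d\tau\Big|\le C\delta_LD_\nu.\tag{B2}$$
By (A9), the integral is bounded by a constant $C_L$. Equation (A6) then gives
$$\sum_\nu D_\nu\le C_L+C\delta_L\sum_\nu D_\nu+O(N/t).$$
Each $D_\nu$ is finite at fixed $N$ and $t$. Choosing $L$ with $C\delta_L<1/2$, we conclude that for $t\ge N$
$$D_\nu\le C.\tag{B3}$$

**Filtered operators.** For a family of operators $O(s)$, write
$$\overline O=\frac1t\int_0^t\langle O(s)\rangle\,ds,\qquad\|O\|_t^2=\overline{O^\dagger O}.$$
Let $\varphi$ be real, integrable and compactly supported, and set $Y_\nu(s)=\int_0^t\varphi(s-s')X_\nu(s')ds'$. Parseval's identity gives
$$\frac1t\int_{\mathbb R}\langle Y_\nu^2\rangle\,ds=2\int_0^\infty\frac{d\omega}{2\pi}|\hat\varphi|^2S_\nu .\tag{B4}$$
Thus $\|Y_\nu\|_t\le C$ whenever $|\hat\varphi|^2\le C\rho_\nu$. Fixed time shifts and the ends of the interval $[0,t]$ change $\|Y_\nu\|_t^2$ only by $O(N/t)$.

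## Appendix C: Selection of the energy minima

From now on $N\to\infty$ and $t/N\to\infty$. It suffices to prove the theorem along a subsequence of any given sequence.

**Classical limit.** We adapt the classical idea that finite dissipation forces convergence to stationary states [17].

The operators $M_a(s+\tau)$ are bounded, and by (A9) they commute in the limit. By (A3) they are Lipschitz in $\tau$ in the norm $\|\cdot\|_t$. Along a subsequence, their averaged mixed moments therefore converge to those of a bounded stationary classical process $m(\tau)$. On the symmetric subspace, the $d\times d$ matrix formed by the $M_a$ is a projector of unit trace up to $O(1/N)$. Hence $m(\tau)$ is a pure state.

The noise term in (A3) has norm $\|\cdot\|_t$ of order $N^{-1/2}$. So, almost surely,
$$\dot m_a=F_a(m)+\sum_\nu m_{i[x_\nu,a]}\Big[\Lambda_\nu m_{x_\nu}(\tau)-\int_0^\infty K_\nu(\tau')\,m_{x_\nu}(\tau-\tau')\,d\tau'\Big].\tag{C1}$$

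Let $q=\max_\nu q_\nu$, and let $\varphi=\psi^{(q)}$ with $\psi\in C_c^\infty$. Then $|\hat\varphi|^2\le C\rho_\nu$, so $\|Y_\nu\|_t/\sqrt N\to0$. Thus the $q$th distributional derivative of $m_{x_\nu}$ vanishes. Being bounded, $m_{x_\nu}$ is constant, and the bracket in (C1) is zero. By (A), $m(\tau)$ is constant and equals one of the equilibria $m^j$, with some probability $\pi_j$.

Choose real polynomials $g_j$ with $g_j(m^i)=\delta_{ij}$. Order them so that the operators $G_j=g_j(M(s))$ are Hermitian and sum to one. Then $\overline{G_iG_j}\to\delta_{ij}\pi_j$. For every polynomial $g$ and fixed $\tau\ge0$,
$$\big\|[g(M(s+\tau))-g(m^j)]G_j\big\|_t\to0,\qquad
\big\|[N^{-1/2}B_\nu(s+\tau)+\Lambda_\nu m^j_{x_\nu}]G_j\big\|_t\to0.\tag{C2}$$
For the second relation, first move $G_j$ to the left. This costs $O(1/N)$, by the restarted Eq. (A2) and by (A9). Then insert Eq. (A2) and use that $m$ is constant.

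**Response.** Take $b=x_\mu$ in Eq. (A8), and let $y_a^{ij}(\tau)=\overline{G_i\Gamma_a(\tau)G_j}$. The $\Gamma$'s are bounded in norm. By (C2), every factor to their left can be replaced by its value at $m^i$, and every factor to their right by its value at $m^j$. The errors are locally bounded and tend to zero for each $\tau$.

The $y^{ij}$ thus obey a closed linear Volterra system with vanishing error. By Grönwall's inequality they converge locally uniformly to its solution. For $i\ne j$ the initial value tends to zero, so $y^{ij}\to0$.

For $i=j$, the terms containing $\Lambda_\nu m^j_{x_\nu}$ cancel between $P_a$ and $B_\nu$. What remains is the linearization of (C1) about $m^j$. Its initial value $\pi_jm^j_{i[a,x_\mu]}$ is tangent to the phase space. In local coordinates the equation reads
$$\dot w=\mathsf{PH}w-\mathsf{Px}\Big[\int_0^\tau K(\tau-\tau')\,\mathsf x^Tw(\tau')\,d\tau'-\Lambda\,\mathsf x^Tw\Big],\qquad w(0)=-\pi_j\mathsf P\mathsf x_\mu,$$
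where $\mathsf x_\mu$ is column $\mu$ of $\mathsf x$. Its Laplace transform is $\mathsf L\hat w=\pi_j\mathsf x_\mu$. Therefore, for $\tau\ge0$,
$$\overline{G_i\,i[X_\nu(s+\tau),X_\mu(s)]\,G_j}\to\delta_{ij}\,\pi_j\,R^{j}_{\nu\mu}(\tau),\tag{C3}$$
where $R^j$ is the response (5) about $m^j$.

**Unstable equilibria carry no weight.** Suppose that $\chi^j_{\nu\mu}$ has a pole $z_0$ with ${\rm Im}\,z_0>0$. Take $\varphi=\psi^{(q)}$, with $\psi$ a positive bump so narrow that $\hat\varphi(z_0)\hat\varphi(-z_0)\ne0$.

By (A9), the filtered operators commute with $G_j$ up to $O(N^{-1/2})$. The Cauchy-Schwarz inequality and (B4) then give
$$\limsup\Big|\overline{G_j\,i[Y_\nu(s+\tau),Y_\mu(s)]\,G_j}\Big|\le C,$$
with $C$ independent of $\tau$.

On the other hand, $\|G_j(s+\tau')-G_j(s)\|_t\to0$ for fixed $\tau'$. So for large $\tau$, Eq. (C3) shows that the same expression converges to
$$\pi_j\iint\varphi(\tau_1)\varphi(\tau_2)\,R^j_{\nu\mu}(\tau-\tau_1+\tau_2)\,d\tau_1d\tau_2 .$$
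The double integral is a finite sum of polynomials times exponentials. It contains a nonzero growing term and is therefore unbounded in $\tau$. Hence $\pi_j=0$.

**Non-minima are unstable.** This is a version of dissipation-induced instability [18]. Let $m^j$ not be a local minimum. By (B), $\mathsf H$ is invertible, so $w_0^T\mathsf Hw_0<0$ for some $w_0$. Suppose that $\chi^j$ has no pole with ${\rm Im}\,z>0$. By (7) and $\mathsf L(0)=\mathsf H$, it has no real pole either.

Fix $z$ in the closed upper half plane. As there are no dark modes, $\mathsf x^T$ has no common null vector with $\mathsf L(z)$ or with $\mathsf L(z)^T$. Locally there are therefore analytic matrices satisfying $\mathsf{AL}+\mathsf{Bx}^T=1$ and $\mathsf{LA}'+\mathsf{xB}'=1$. They give
$$\mathsf L^{-1}=\mathsf A+\mathsf{Bx}^T\mathsf A'+\mathsf B\chi^j\mathsf B'.$$
So $\mathsf L^{-1}$ has no pole in the closed upper half plane.

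Now let $\gamma(\tau)=\int_\tau^\infty K\,d\tau'$. This is a positive-definite kernel, since its cosine transform is $J/2\omega$. Solve
$$\dot w=\mathsf P\Big[\mathsf Hw+\mathsf x\int_0^\tau\gamma(\tau-\tau')\,\mathsf x^T\dot w(\tau')\,d\tau'\Big],\qquad w(0)=w_0 .$$
The Laplace transform of the solution is $\mathsf L^{-1}[\mathsf x(\Sigma/iz)\mathsf x^T-\mathsf P^{-1}]w_0$. It is rational, with poles only in the lower half plane, so $w(\tau)\to0$.

However, $\dot w^T\mathsf P^{-1}\dot w=0$. Multiplying the equation by $\dot w^T\mathsf P^{-1}$ and integrating, the positivity of $\gamma$ gives $w^T\mathsf Hw\le w_0^T\mathsf Hw_0<0$ at all times. This is a contradiction.

Thus only minima carry weight, which proves (i). At least one of them has $\pi_j>0$, so their common $\chi$ has no pole with ${\rm Im}\,z>0$. Summing (C3) over $i$ and $j$ gives
$$\overline{i[X_\nu(s+\tau),X_\mu(s)]}\to R_{\nu\mu}(\tau),\qquad\tau\ge0.\tag{C4}$$

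## Appendix D: Currents and counting statistics

**Noise power.** By (C4), the integral in (B2) converges to
$$\int_0^\infty V_LR_{\nu\nu}\,d\tau=\int_0^\infty\frac{d\omega}{2\pi}\,U_L\,{\rm Im}\,\chi_{\nu\nu}.$$
To justify this identity, insert a factor $e^{-\epsilon\tau}$ and let $\epsilon\to0$. Dominated convergence applies because $U_L$ vanishes at zero to at least the order of the pole of $\chi_{\nu\nu}$.

Letting $L\to\infty$ and using (B3), we obtain
$$W_\nu\to W_\nu^\infty=\int_0^\infty\frac{d\omega}{2\pi}\rho_\nu\coth\frac{\beta_\nu\omega}2\,{\rm Im}\,\chi_{\nu\nu}.\tag{D1}$$

**Dissipation.** Define
$$D_\nu^\infty=\int_0^\infty\frac{d\omega}{2\pi}\rho_\nu\sum_\mu|\chi_{\nu\mu}|^2\hat{\mathcal N}_\mu ,$$
which is finite by (7). Equation (6) gives $W_\nu^\infty-D_\nu^\infty=I_\nu$, and we have seen that $\sum_\nu I_\nu=0$. It remains to show that $D_\nu\to D_\nu^\infty$.

Apply (B1) to $\Phi=(\rho_\nu/\omega^{2q_\nu})^{1/2}$, and set $\hat\varphi=(-i\omega)^{q_\nu}\Phi_L$. Then $\varphi$ is real, square integrable and compactly supported, and
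$$(1-\delta_L)^2\rho_\nu\le|\hat\varphi|^2\le(1+\delta_L)^2\rho_\nu .$$
Let $Y$ be the corresponding filtered $X_\nu$.

Consider the stationary fields $\eta=\sum_\mu f_\mu*\xi_\mu$, whose norm is
$$\|\eta\|_t^2=\sum_\mu\int_{\mathbb R}\frac{d\omega}{2\pi}|\hat f_\mu|^2\hat{\mathcal N}_\mu .$$
Let $\eta_*$ be the field with $\hat f_\mu=-\hat\varphi\chi_{\nu\mu}$. It is the prediction of the linear theory for $Y$.

Call $\eta$ a *test field* if each $u_\mu=f_\mu*\mathcal N_\mu$ is the $2q$th derivative of a real $C_c^\infty$ function. Test fields are dense. Indeed, one can first approximate $\hat u_\mu$ by a function in $C_c^\infty(\mathbb R\setminus\{0\})$. One then approximates the inverse transform of $\hat u_\mu/\omega^{2q}$ by $C_c^\infty$ functions in the Schwartz topology.

For a test field, Eq. (A7) involves only commutators at bounded time differences. Hence (C4) applies and gives
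$$\tfrac12\overline{\{\eta,Y\}}\to-\sum_\mu\int u_\mu\,(\varphi*R_{\nu\mu})\,d\tau=-\sum_\mu\int_{\mathbb R}\frac{d\omega}{2\pi}\,\hat u_\mu^*\,\hat\varphi\,\chi_{\nu\mu}=\tfrac12\overline{\{\eta,\eta_*\}} .$$
The zero of $\hat u_\mu$ removes the possible pole at the origin, as in (D1).

Since $\|Y\|_t$ is bounded, this limit extends by density to $\eta=\eta_*$. Together with (B4), it yields
$$0\le\|Y-\eta_*\|_t^2=\|Y\|_t^2-\|\eta_*\|_t^2+o(1)\le2(1+\delta_L)^2D_\nu-2(1-\delta_L)^2D_\nu^\infty+o(1).\tag{D2}$$
Letting $L\to\infty$ gives $\liminf D_\nu\ge D_\nu^\infty$ for every $\nu$.

By (A6) and (D1), however,
$$\sum_\nu D_\nu\to\sum_\nu W_\nu^\infty=\sum_\nu D_\nu^\infty .$$
Therefore $D_\nu\to D_\nu^\infty$ for each $\nu$. With (A4), this proves (ii).

**Outgoing fields.** Equation (D2) now gives $\limsup\|Y-\eta_*\|_t^2\le C\delta_L$.

Let $c_l^{\rm out}(s)$ be the mode (8) built from $e^{i\omega t}c_{\nu_l}(\omega,t)$. By (A1), the difference $c_l^{\rm out}-c_l$ is $X_{\nu_l}$ filtered with the transfer function $-i\sqrt{2\pi J_{\nu_l}}\,e_l$. This function equals $\hat\zeta\hat\varphi$, where $\hat\zeta\in C_c^\infty$ is bounded uniformly for large $L$. Thus $c_l^{\rm out}-c_l=\zeta*Y$.

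By Plancherel's theorem, convolution with $\zeta$ multiplies the error $Y-1_{[0,t]}\eta_*$ by at most $\sup|\hat\zeta|$. The part of $\eta_*$ outside $[0,t]$ contributes $o(1)$, because $\eta_*$ is stationary and $\zeta$ is integrable. Finally, $c_l+\zeta*\eta_*$ is exactly the mode $c_l^\infty$ built from $\mathcal Sc$. Letting $L\to\infty$, we obtain
$$\|c_l^{\rm out}-c_l^\infty\|_t\to0.\tag{D3}$$
The same argument applies to the adjoints.

**Counting statistics.** Conjugate all operators at time $s$ with the free reservoir evolution. This leaves $\Omega$ invariant and makes $c_l$ and $c_l^\infty$ independent of $s$. We then work in the space of vector-valued functions of $s$ with measure $ds/t$.

Let $Z_N$ be a Hermitian linear combination of the $c_l^{\rm out}$ and their adjoints. Let $Z$ be the same combination of the $c_l^\infty$. A Weyl operator $\mathcal W'$ of the thermofield partner modes commutes with all physical operators. Hence (D3) gives
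$$(Z_N-Z)\mathcal W'\Omega=\mathcal W'(Z_N-Z)\Omega\to0 .$$

The vectors $\mathcal W'\Omega$ span a core for the linear field $Z$ on $\mathcal K=\psi_S\otimes\mathcal H_B$, where $\mathcal H_B$ is the thermofield Hilbert space. To see this, note that differentiating them and taking limits in the graph norm produces all finite-particle vectors.

For $\psi$ in this core,
$$(Z_N-i)^{-1}(Z-i)\psi-\psi=(Z_N-i)^{-1}(Z-Z_N)\psi\to0,$$
and likewise with $i$ replaced by $-i$. The resolvents thus converge strongly on $\mathcal K$, which is invariant under $Z$. Consequently $e^{iZ_N}\to e^{iZ}$ strongly on $\mathcal K$.

The number projectors $\Pi^{\rm out}_{\mathbf n'}$ are integrals of these Weyl operators against Schwartz functions, so they also converge strongly on $\mathcal K$. Since $\Pi^{\rm in}_{\mathbf n}\Omega\in\mathcal K$, each probability
$$p_s(\mathbf n,\mathbf n')=\|\Pi^{\rm out}_{\mathbf n'}\Pi^{\rm in}_{\mathbf n}\Omega\|^2$$
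converges to $p^\infty(\mathbf n,\mathbf n')$ in the mean over $s$. Both distributions are normalized, so Scheffé's lemma gives (iii). ∎
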